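# Geometric Modular Action and Scale Invariant Nets in Two Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scale invariance is shown to imply conformal invariance for nets of local von Neumann algebras on two-dimensional Minkowski space. No stress-energy tensor is assumed, nor any property of the spectrum of scaling dimensions. Besides the usual postulates, wedge duality and the split property, the only hypothesis is that the vacuum mutual information of two intervals of length $r$ at a fixed distance grows more slowly than $(\log r)^2$. Invariance under a single dilation suffices. These assumptions force an exact identity among the modular groups of double cones. That identity is proved to be equivalent to conformal covariance of the dual net with geometric modular action, the conformal group being generated by the modular conjugations.

**Table of Contents**

- I. Introduction
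- II. Nets on the Plane and Their Modular Objects
- III. Entanglement and the Modular Markov Condition
  - 3.1. A Remainder Term for Strong Subadditivity
  - 3.2. Scale Invariance Forces Equality
- IV. Geometric Modular Action Associated With Double Cones
  - 4.1. Special Conformal Transformations and Dilations
  - 4.2. The Modular Groups Generate the Conformal Group
  - 4.3. Covariance of the Net and the Modular Conjugations
- V. Summary and Further Remarks
- Appendix. Modular Nuclearity and Mutual Information

## I. Introduction

In [27][21], Zamolodchikov and Polchinski argued that a unitary, Poincaré and scale invariant quantum field theory in two dimensions must be conformally invariant. Their argument presupposes a stress-energy tensor, a dilation current and a discrete spectrum of scaling dimensions; see [17] for a review. The recent four-dimensional result [18] rests on hypotheses of the same kind. None of these is available for a general net of local algebras. It has remained open whether a scale invariant net on the plane is conformal as soon as it does not have too many degrees of freedom.

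Modular theory offers a way of producing symmetries without currents. Buchholz, Dreyer, Florig and Summers [5] showed how relations among the modular objects of a family of algebras yield a spacetime symmetry group, a representation of it, and the covariance of the net. They start from their Condition of Geometric Modular Action, which asks that the modular conjugations permute the algebras. We follow their idea, but here the relations among the modular objects have to be proved, and their condition appears as a conclusion.

For nets on a light ray, the Möbius group was obtained from modular inclusions by Wiesbrock [26] and by Guido, Longo and Wiesbrock [11]. For nets on the plane, the closest result is due to Morinelli and Tanimoto [16]. They prove Möbius covariance assuming that the vacuum is separating for the algebra of a light cone, that its modular group consists of the dilations, and that either a further modular covariance condition or a variant of strong additivity holds. Thus part of the modular structure of a conformal theory is postulated. They also exhibit dilation covariant nets which are not conformal, so some hypothesis is indispensable.

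A third line of work is entropic. Casini and Huerta [7] derived a $c$-theorem by applying strong subadditivity to intervals whose endpoints lie on a light cone; see also [22]. Casini, Testé and Torroba [8] observed that a conformal vacuum saturates this inequality and is in that sense a Markov state. A related characterization of conformal ground states was proposed in [14]. We take the light cone configuration from [7] and the interpretation of equality from [8]. What we add is a proof of the Markov property for the algebras of a scale invariant net, and the converse passage from this property to conformal symmetry.

Our hypothesis is the following; the terms are defined in Chapter III.

**Entanglement Condition.** *Let $\mathcal I(r)$ be the vacuum mutual information of the two double cones based on the intervals $(-r,-1)$ and $(1,r)$ of the time-zero line. Then*
$$\liminf_{r\to\infty}\ \mathcal I(r)/(\log r)^2=0 .$$

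The behavior expected for central charge $c$ is $\frac c3\log r$. Logarithmic growth has been proved for free Fermi nets [15], and it is inherited by subnets and finite tensor products.

The main result, Theorem 4.3.2, concerns a split net with wedge duality which satisfies this condition and is invariant under one nontrivial dilation. It states that the dual net is conformally covariant. In particular, the light cone hypotheses of [16] become consequences, and discrete scale invariance implies continuous scale invariance.

In Chapter II we fix the setting and collect the modular theory to be used. In Chapter III we derive the identity among modular groups, which we call the Modular Markov Condition. In Chapter IV the conformal group is constructed from this identity alone. Chapter V contains further remarks, and the Appendix derives the Entanglement Condition from a modular nuclearity bound.

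## II. Nets on the Plane and Their Modular Objects

We use the coordinates $x=x^0+x^1$, $y=x^0-x^1$. An *interval* is a nonempty open interval other than $\mathbb R$, and a *rectangle* is a product $I\times K$ of two intervals. The bounded rectangles are the double cones. We write $W=\mathbb R_+\times\mathbb R_-$ for the right wedge and $V=\mathbb R_+\times\mathbb R_+$ for the forward light cone.

Let $O\mapsto\mathcal A(O)$ assign to double cones von Neumann algebras on a separable Hilbert space $\mathcal H$. Let $\mathcal R(a,b)$ and $\mathcal L(a,b)$ be generated by the algebras of the double cones contained in $(a,\infty)\times(-\infty,b)$ and in $(-\infty,a)\times(b,\infty)$, respectively.

**Standing Assumptions.**

(i) *The net $\mathcal A$ is isotonous and local.*

(ii) *It is covariant under a continuous unitary representation of the proper orthochronous Poincaré group. The translations $T_1(a)=e^{iaP_1}$ of $x$ and $T_2(a)=e^{iaP_2}$ of $y$ satisfy $P_1,P_2\ge0$.*

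(iii) *There is an invariant unit vector $\Omega$ which is cyclic for every $\mathcal A(O)$.*

(iv) *Wedge duality holds: $\mathcal R(a,b)'=\mathcal L(a,b)$.*

The net is *split* if there is a type I factor between $\mathcal A(O_1)$ and $\mathcal A(O_2)$ whenever $\overline{O_1}\subset O_2$. It is *scale invariant* if, for at least one $\lambda>1$, there is a unitary $D$ with $D\Omega=\Omega$ and $D\mathcal A(O)D^*=\mathcal A(\lambda O)$ for all $O$.

The *dual net* is given on double cones by
$$\mathcal M\big((a,b)\times(c,d)\big)=\mathcal R(a,d)\cap\mathcal L(b,c). \tag{2.1}$$
It contains $\mathcal A$, and equals $\mathcal A$ exactly when Haag duality holds. For an unbounded rectangle $Q$, let $\mathcal M(Q)$ be generated by the $\mathcal M(O)$ with $O\subset Q$. For wedges this gives back $\mathcal R$ and $\mathcal L$.

The vector $\Omega$ is cyclic for every $\mathcal M(Q)$. It is separating whenever $Q$ lies in a wedge, that is, for all rectangles except possibly the translates of $\pm V$. The corresponding modular objects are denoted by $\Delta_Q$ and $J_Q$, and we put $\Theta=J_W$. We shall often use that a unitary which fixes $\Omega$ and carries one algebra onto another intertwines their modular objects.

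We need three known results.

**Theorem 2.1.** *Let $\Omega$ be cyclic and separating for the von Neumann algebras $\mathcal N\subset\mathcal P$, and let $\Delta,J$ be the modular objects of $\mathcal P$.*

(1) *(Borchers [2].) Let $C(a)=e^{iaP}$ fix $\Omega$, with $\pm P\ge0$ and $\operatorname{Ad}C(a)\,\mathcal P\subset\mathcal P$ for $a\ge0$. Then*
$$\Delta^{it}C(a)\Delta^{-it}=C(e^{\mp2\pi t}a),\qquad JC(a)J=C(-a).$$

(2) *(Wiesbrock [25], Araki and Zsidó [1].) If $\operatorname{Ad}\Delta^{it}\,\mathcal N\subset\mathcal N$ for $t\ge0$, there is a group $C$ as in (1), with $P\le0$, such that $\mathcal N=\operatorname{Ad}C(1)\,\mathcal P$.*

(3) *(Takesaki [24].) If $\operatorname{Ad}\Delta^{it}\,\mathcal N=\mathcal N$ for all $t$, then $\mathcal N=\mathcal P$.*

Apply (1) to $\mathcal R(0,0)$ and the groups $T_1(a)$, $T_2(-a)$. With wedge duality and (2.1), one obtains as in [2], for all rectangles,
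$$\operatorname{Ad}\Delta_W^{it}\,\mathcal M(I\times K)=\mathcal M(e^{-2\pi t}I\times e^{2\pi t}K),\qquad \Theta\mathcal M(Q)\Theta=\mathcal M(-Q). \tag{2.2}$$

We shall also have to approximate modular groups. For a von Neumann algebra $\mathcal P$ put
$$B(\mathcal P)=\{Y\Omega : Y=Y^*\in\mathcal P,\ \|Y\|\le1\}.$$
Write $\mathcal P_n\to\mathcal P$ if $\mathcal P_n\subset\mathcal P$ and $\operatorname{dist}(\xi,B(\mathcal P_n))\to0$ for every $\xi\in B(\mathcal P)$. By Kaplansky's density theorem, this holds for every increasing sequence generating $\mathcal P$. The next lemma is a variant of a well-known fact (cf. [9]).

**Lemma 2.2.** *Let $\Omega$ be cyclic and separating for $\mathcal P$, with modular operator $\Delta$, and let $\mathcal P_n\to\mathcal P$. Let $e_n$ be the projection onto $\overline{\mathcal P_n\Omega}$, and $\Delta_n$ the modular operator of $\mathcal P_n$ on that subspace. Then $\Delta_n^{it}e_n\to\Delta^{it}$ strongly for every $t$.*

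*Proof.* Let $p,q$ be the real orthogonal projections onto $\overline{\mathcal P_{sa}\Omega}$ and $i\,\overline{\mathcal P_{sa}\Omega}$, and define $p_n,q_n$ likewise. The hypothesis gives $p_n\to p$ and $q_n\to q$ strongly. By [23],
$$p+q=2(1+\Delta)^{-1},\qquad p_n+q_n=2(1+\Delta_n)^{-1}e_n .$$
Let $f(s)=((2-s)/s)^{it}$ on $(0,2)$ and $f(0)=f(2)=0$. This function is bounded, and it is continuous except at two points which are not eigenvalues of $p+q$. Hence $f(p_n+q_n)\to f(p+q)$ strongly. ∎

## III. Entanglement and the Modular Markov Condition

The double cones $(0,u)\times(0,v)$ have their two spatial corners on the boundary of $V$. Write $\Delta_{u,v}$ for the modular operator of $\mathcal M((0,u)\times(0,v))$. The following condition says that the effect of moving one corner does not depend on the position of the other.

**Modular Markov Condition.** *For all $u,u',v,v'>0$ and $t\in\mathbb R$,*
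$$\Delta_{u,v}^{it}\,\Delta_{u',v}^{-it}=\Delta_{u,v'}^{it}\,\Delta_{u',v'}^{-it}. \tag{3.1}$$

Rearranging the factors and replacing $t$ by $-t$ gives the same identity with the roles of the two coordinates interchanged.

A *matrix factor* is a unital $*$-subalgebra $F\subset\mathcal B(\mathcal H)$ isomorphic to a full matrix algebra. The vacuum state has a density matrix $\rho_F\in F$, with von Neumann entropy $S(F)$. For commuting matrix factors put
$$\mathcal I(F:G)=S(F)+S(G)-S(F\vee G)\ge0 .$$
With $O_r=(1,r)\times(-r,-1)$, we define
$$\mathcal I(r)=\sup\{\mathcal I(F:G) : F\subset\mathcal A(O_r),\ G\subset\mathcal A(-O_r)\}.$$
By monotonicity of relative entropy, this is at most the mutual information defined through Araki's relative entropy, as in [15]. Either definition may therefore be used in the Entanglement Condition.

### 3.1. A Remainder Term for Strong Subadditivity

Let $E_1,E_2,E_3$ be commuting matrix factors such that $\Omega$ is separating for the algebra they generate. Write $E_{12}=E_1\vee E_2$, $\rho_{12}=\rho_{E_{12}}$, and so on. Define
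$$\gamma=S(E_{12})+S(E_{23})-S(E_{123})-S(E_2),\qquad w(t)=\rho_{123}^{it}\,\rho_{12}^{-it}\,\rho_2^{it}\,\rho_{23}^{-it}.$$
We need a lower bound on $\gamma$ which does not involve the dimensions. The proof uses Petz's resolvent method [20], in the form given by Carlen and Vershynina [6], followed by Plancherel's theorem.

**Lemma 3.1.1.** *One has*
$$\gamma\ \ge\ \frac\pi2\int_{\mathbb R}\frac{\|w(t)\Omega-\Omega\|^2}{\sinh^2\pi t}\,dt .$$

*Proof.* Give $E_{23}$ and $E_{123}$ their Hilbert–Schmidt scalar products. Put $\xi=\rho_{23}^{1/2}$, and define an isometry $\iota:E_{23}\to E_{123}$ by $\iota(Y\xi)=Y\rho_{123}^{1/2}$. Consider the positive invertible operators
$$A:Y\mapsto\rho_{12}Y\rho_{123}^{-1}\ \text{ on }E_{123},\qquad A_0:Y\mapsto\rho_2Y\rho_{23}^{-1}\ \text{ on }E_{23}.$$
The quadratic forms of $\iota^*A\iota$ and $A_0$ both take the value $\operatorname{Tr}_{23}(\rho_2YY^*)$ at $Y\xi$. Hence $\iota^*A\iota=A_0$. For $\mu>0$ put
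$$\eta_\mu=(A+\mu)^{-1}\iota\xi-\iota(A_0+\mu)^{-1}\xi .$$
Expanding the scalar product gives
$$\langle\eta_\mu,(A+\mu)\eta_\mu\rangle=\langle\iota\xi,(A+\mu)^{-1}\iota\xi\rangle-\langle\xi,(A_0+\mu)^{-1}\xi\rangle .$$
The integral of the right side over $\mu>0$ equals
$$\langle\xi,(\log A_0)\xi\rangle-\langle\iota\xi,(\log A)\iota\xi\rangle=\gamma .$$
With $g(s)=e^s\eta_{e^s}$, it follows that
$$\gamma\ge\int_0^\infty\mu\|\eta_\mu\|^2\,d\mu=\int_{\mathbb R}\|g(s)\|^2\,ds .$$

Now $g(s)=h(s-\log A)\iota\xi-\iota\,h(s-\log A_0)\xi$, where $h(s)=(1+e^{-s})^{-1}$. The function $g$ decays exponentially at both ends, and $\int h'(s)e^{its}ds=\pi t/\sinh\pi t$. Integration by parts yields
$$\int g(s)e^{its}\,ds=\frac{i\pi}{\sinh\pi t}\,\big(A^{it}\iota\xi-\iota A_0^{it}\xi\big).$$
The vector in parentheses is $(\rho_{12}^{it}\rho_{123}^{-it}-\rho_2^{it}\rho_{23}^{-it})\rho_{123}^{1/2}$, whose norm is $\|w(t)\Omega-\Omega\|$. Plancherel's theorem completes the proof. ∎

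In particular $\gamma\ge0$, which is strong subadditivity. The next lemma carries the case of equality over to infinite-dimensional algebras.

**Lemma 3.1.2.** *For $\alpha\in\{2,12,23,123\}$, let $\mathcal N_\alpha$ be von Neumann algebras with $\Omega$ cyclic and separating, and with modular operators $\Delta_\alpha$. Suppose there are triples $E_1^n,E_2^n,E_3^n$ as above such that $E_\alpha^n\to\mathcal N_\alpha$ for each $\alpha$, and $\gamma_n\to0$. Then*
$$\Delta_{123}^{it}\Delta_{12}^{-it}=\Delta_{23}^{it}\Delta_2^{-it},\qquad t\in\mathbb R .$$

*Proof.* By Lemma 3.1.1 we may pass to a subsequence along which $w_n(t)\Omega\to\Omega$ for almost every $t$. Fix such a $t$. The unitaries $w_n=w_n(t)$ lie in $\mathcal N_{123}$, for which $\Omega$ is separating. Thus $w_n\to1$ and $w_n^*\to1$ strongly.

Let $Y\in\mathcal N_2$ be a self-adjoint contraction, and choose contractions $Y_n\in E_2^n$ with $Y_n\Omega\to Y\Omega$. Suppressing $n$, let $\sigma^\alpha_t=\operatorname{Ad}\rho_\alpha^{it}$ be the modular group of $E_\alpha^n$. The definition of $w_n$ gives
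$$w_n\,\sigma_t^{23}(Y_n)\,w_n^*=\sigma_t^{123}\sigma_{-t}^{12}\sigma_t^{2}(Y_n).$$
Apply both sides to $\Omega$. By Lemma 2.2 and the bound $\|Y_n\|\le1$, the left side converges to $\Delta_{23}^{it}Y\Omega$. The right side converges to $\Delta_{123}^{it}\Delta_{12}^{-it}\Delta_2^{it}Y\Omega$. The vectors $Y\Omega$ are total, so the identity holds for almost every $t$, and by continuity for every $t$. ∎

### 3.2. Scale Invariance Forces Equality

Boosts and dilations together rescale $x$ and $y$ independently. A configuration extending over $n$ length scales therefore contains $n^2$ approximate copies of the one in (3.1). We shall see that the mutual information bounds the sum of their defects $\gamma$. This explains the exponent in the Entanglement Condition.

**Theorem 3.2.1.** *Let $\mathcal A$ satisfy the Standing Assumptions and the Entanglement Condition, and be split and scale invariant. Then the Modular Markov Condition holds.*

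*Proof.* We may assume $u<u'$ and $v<v'$. By (2.1), the commutant of $\mathcal M((0,u)\times(0,v))$ is
$$\mathcal N(u,v)=\mathcal R(u,0)\vee\mathcal L(0,v),$$
and its modular operator is $\Delta_{u,v}^{-1}$. It suffices to prove (3.1) for these commutants.

Let $\kappa$ be an even power of $\lambda$ so large that $u'<\kappa u$ and $v'<\kappa v$. For integers $j,k$, the product of a power of $D$ with a boost gives a unitary $Z_{jk}$ which fixes $\Omega$ and implements $(x,y)\mapsto(\kappa^{-j}x,\kappa^{-k}y)$ on $\mathcal A$.

*1. Two chains of type I factors.* Let $n$ be large. For $1\le j\le n$ put
$$a_{2j-1}=\kappa^ju,\qquad a_{2j}=\kappa^ju',\qquad b_{2j-1}=\kappa^jv,\qquad b_{2j}=\kappa^jv' .$$
Both sequences increase, with gaps bounded below independently of $n$. Choose numbers $2\kappa^{2n}=L_0>L_1>\dots>L_{2n}=\kappa^{2n}$. For $1\le m\le2n$ define
$$O_m^-=(a_m+\tfrac1n,\,L_m)\times(-L_m,\,-L_m^{-1}),$$
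$$O_m^+=(a_m,\,L_{m-1})\times(-L_{m-1},\,-L_{m-1}^{-1}).$$
Then $\overline{O_m^-}\subset O_m^+$ and $O_{m+1}^+\subset O_m^-$. The split property gives type I factors with
$$\mathcal A(O_m^-)\subset\mathcal F_m\subset\mathcal A(O_m^+),\qquad \mathcal F_1\supset\dots\supset\mathcal F_{2n}.$$
Interchanging $x$ with $y$ and using the $b_m$, we obtain a second chain $\mathcal G_1\supset\dots\supset\mathcal G_{2n}$ in the left wedge. It commutes with the first.

For all $1\le j,k\le n$,
$$\mathcal A\big((u+\tfrac1n,\kappa^n)\times(-\kappa^n,-\kappa^{-2n})\big)\subset\operatorname{Ad}Z_{jk}\,\mathcal F_{2j-1}\subset\mathcal R(u,0). \tag{3.2.1}$$
The algebras on the left increase with $n$. They generate $\mathcal R(u,0)$, because the translations are strongly continuous. Analogous inclusions hold for $\mathcal F_{2j}$, $\mathcal G_{2k-1}$ and $\mathcal G_{2k}$, with the wedge algebras $\mathcal R(u',0)$, $\mathcal L(0,v)$ and $\mathcal L(0,v')$, respectively.

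*2. Passage to matrix factors.* The algebra $\mathcal F_m$ is the tensor product of $\mathcal F_{2n}$ and the type I factors $\mathcal F_i\cap\mathcal F_{i+1}'$, $m\le i<2n$. Every type I factor on a separable space is generated by an increasing sequence of matrix factors. In the infinite case this is seen by writing $\ell^2$ as an infinite tensor product of copies of $\mathbb C^2$. Choosing such a sequence in each tensor factor, we approximate both chains by decreasing chains of matrix factors $F_m\subset\mathcal F_m$ and $G_l\subset\mathcal G_l$.

Fix a dense sequence $(\xi_i)$ in $\mathcal H$. For given $n$, take the matrix factors so large that
$$\operatorname{dist}\big(\xi_i,Z_{jk}B(F_m\vee G_l)\big)\le\operatorname{dist}\big(\xi_i,Z_{jk}B(\mathcal F_m\vee\mathcal G_l)\big)+\tfrac1n \tag{3.2.2}$$
for all $1\le i,j,k\le n$ and $1\le m,l\le2n$. There are only finitely many such conditions.

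*3. The entropy count.* Translate $O_1^+$ and its counterpart in the left wedge by $(-a_1/2,-b_1/2)$. Then dilate them by a sufficiently large power of $\lambda$, independent of $n$. The images lie in $O_{r_n}$ and $-O_{r_n}$, where $r_n=\text{const}\cdot\kappa^{2n}$. Hence $f(m,l)=\mathcal I(F_m:G_l)$ satisfies
$$0\le f(m,l)\le\mathcal I(r_n).$$
For $1\le m,l<2n$ consider the second difference
$$\gamma(m,l)=f(m,l)-f(m+1,l)-f(m,l+1)+f(m+1,l+1).$$
The entropies of the individual $F$'s and $G$'s cancel. What remains is the quantity $\gamma$ of Section 3.1 for the triple
$$E_1=G_l\cap G_{l+1}',\qquad E_2=F_{m+1}\vee G_{l+1},\qquad E_3=F_m\cap F_{m+1}' . \tag{3.2.3}$$
So every $\gamma(m,l)$ is nonnegative. Their sum telescopes to
$$f(1,1)-f(2n,1)-f(1,2n)+f(2n,2n)\le2\mathcal I(r_n).$$
Consequently there are $1\le j_n,k_n\le n$ with
$$\gamma(2j_n-1,2k_n-1)\le2\mathcal I(r_n)/n^2 .$$
Since $\mathcal I(r)$ is nondecreasing, the Entanglement Condition implies that the right side tends to zero along a subsequence.

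*4. The limit.* Along this subsequence, conjugate the triple (3.2.3), with $m=2j_n-1$ and $l=2k_n-1$, by $Z_{j_nk_n}$. This changes no entropies. By (3.2.1) and (3.2.2), the resulting triples satisfy
$$E_{123}^n\to\mathcal N(u,v),\quad E_{12}^n\to\mathcal N(u',v),\quad E_{23}^n\to\mathcal N(u,v'),\quad E_2^n\to\mathcal N(u',v').$$
Lemma 3.1.2 now gives the assertion. ∎

## IV. Geometric Modular Action Associated With Double Cones

In Sections 4.1 and 4.2 we assume only the Standing Assumptions and the Modular Markov Condition. In particular, no dilation symmetry is given. We first construct special conformal transformations and dilations from the modular groups. We then verify the relations of the conformal group, and finally return to the net.

### 4.1. Special Conformal Transformations and Dilations

The Markov Condition allows an inclusion of double cones to be compared with an inclusion into a wedge, where the modular action is known.

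**Lemma 4.1.1.** *For $u>0$ and $t\in\mathbb R$, the unitary*
$$c_t(u)=\Delta_{\mathbb R_+\times K}^{it}\,\Delta_{(0,u)\times K}^{-it}$$
*is the same for all bounded intervals $K$ and for $K=\mathbb R_-$. It commutes with $T_2$.*

*Proof.* By (3.1), the product $\Delta_{u',v}^{it}\Delta_{u,v}^{-it}$ does not depend on $v$. Letting $v\to\infty$ and using Lemma 2.2, we find that it equals
$$\Delta_{(0,u')\times\mathbb R_+}^{it}\,\Delta_{(0,u)\times\mathbb R_+}^{-it}.$$
Both rectangles in this expression are mapped into themselves by positive translations of $y$. By Theorem 2.1(1), their modular groups rescale $T_2$ in the same way. So the product commutes with $T_2$.

Conjugating by $T_2(b)$ shows that $\Delta_{(0,u')\times K}^{it}\Delta_{(0,u)\times K}^{-it}$ is the same for all bounded $K$. Now let $u'\to\infty$, and then let $K=(-v,0)$ increase to $\mathbb R_-$. Lemma 2.2 applies to both limits. ∎

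**Proposition 4.1.2.** *There is a continuous unitary group $C_1$ with nonpositive generator which fixes $\Omega$, commutes with $T_2$, and satisfies*
$$\operatorname{Ad}C_1(1/u)\,\mathcal M(\mathbb R_+\times K)=\mathcal M((0,u)\times K), \tag{4.1.1}$$
$$\operatorname{Ad}C_1(-1/u)\,\mathcal M(\mathbb R_-\times K)=\mathcal M((-u,0)\times K) \tag{4.1.2}$$
*for every $u>0$ and every interval $K$. Moreover,*
$$\Delta_W^{it}C_1(a)\Delta_W^{-it}=C_1(e^{2\pi t}a),\qquad \Theta C_1(a)\Theta=C_1(-a), \tag{4.1.3}$$
$$c_t(u)=C_1\big((e^{2\pi t}-1)/u\big). \tag{4.1.4}$$

*Proof.* By (2.2), Theorem 2.1(2) applies to $\mathcal M((0,1)\times\mathbb R_-)\subset\mathcal M(W)$. It provides a group $C_1$ satisfying (4.1.3), and (4.1.1) for $u=1$ and $K=\mathbb R_-$. Conjugation by $\Delta_W^{it}$ extends the latter relation to all $u$. Therefore
$$\Delta_{(0,u)\times\mathbb R_-}^{it}=C_1(1/u)\Delta_W^{it}C_1(-1/u),$$
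which gives (4.1.4). The unitaries $c_t(u)$ exhaust the group $C_1$, so it commutes with $T_2$.

Next let $K$ be bounded, and put
$$\mathcal P=\mathcal M(\mathbb R_+\times K),\qquad \mathcal N=\mathcal M((0,u)\times K).$$
Lemma 4.1.1 gives the cocycle identity $c_{t+s}(u)=\Delta_{\mathcal P}^{it}c_s(u)\Delta_{\mathcal P}^{-it}c_t(u)$. Inserting (4.1.4) and varying $s$ and $u$, we obtain
$$\Delta_{\mathcal P}^{it}C_1(a)\Delta_{\mathcal P}^{-it}=C_1(e^{2\pi t}a),\qquad a\in\mathbb R .$$
It follows that
$$\Delta_{\mathcal N}^{it}=C_1\big((1-e^{2\pi t})/u\big)\Delta_{\mathcal P}^{it}=C_1(1/u)\Delta_{\mathcal P}^{it}C_1(-1/u). \tag{4.1.5}$$
The first equality implies
$$\mathcal N=\operatorname{Ad}\Delta_{\mathcal N}^{it}\,\mathcal N\subset\operatorname{Ad}C_1\big((1-e^{2\pi t})/u\big)\,\mathcal P .$$
Letting $t\to-\infty$ gives $\operatorname{Ad}C_1(-1/u)\,\mathcal N\subset\mathcal P$. This subalgebra has $\Omega$ as a cyclic vector. By the second equality in (4.1.5), its modular operator is $\Delta_{\mathcal P}$. Theorem 2.1(3) shows that it equals $\mathcal P$.

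This proves (4.1.1) for bounded $K$, and the unbounded case follows by taking increasing unions. Conjugation by $\Theta$ gives (4.1.2). ∎

Thus $C_1(a)$ acts on these rectangles as the map $x\mapsto x/(1+ax)$. The light cone can now be treated.

**Proposition 4.1.3.** *The vector $\Omega$ is separating for $\mathcal M(V)$. For every rectangle $Q$ and for $i=1,2$,*
$$\operatorname{Ad}\Delta_V^{it}\,\mathcal M(Q)=\mathcal M(e^{-2\pi t}Q),$$
$$\Delta_V^{it}T_i(a)\Delta_V^{-it}=T_i(e^{-2\pi t}a),\qquad \Delta_V^{it}C_1(a)\Delta_V^{-it}=C_1(e^{2\pi t}a).$$

*Proof.* By (4.1.1), $C_1(1)$ carries $\mathcal M(V)$ onto $\mathcal M((0,1)\times\mathbb R_+)$, for which $\Omega$ is separating. This proves the first assertion. The two commutation relations are instances of Theorem 2.1(1).

Every $\mathcal M((a,b)\times(c,\infty))$ is obtained from $\mathcal M(V)$ by an element of $C_1$ followed by a translation. The commutation relations therefore give the asserted action on these algebras. Letting $a\to-\infty$ gives it for left wedges, and taking commutants gives it for right wedges. Formula (2.1) and the definition of $\mathcal M$ for unbounded rectangles yield the rest. ∎

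Our assumptions are symmetric in $x$ and $y$. Hence there is also a group $C_2$, commuting with $T_1$, which has the corresponding properties in the variable $y$, with $-W$ in place of $W$.

### 4.2. The Modular Groups Generate the Conformal Group

Since $\Delta_W^{it}$ preserves $\mathcal M(V)$, it commutes with $\Delta_V^{is}$. We may thus define two commuting unitary groups
$$X_1(t)=\Delta_V^{it/2}\Delta_W^{it/2},\qquad X_2(t)=\Delta_V^{it/2}\Delta_W^{-it/2}.$$
On the dual net, $X_1(t)$ implements $x\mapsto e^{-2\pi t}x$ and $X_2(t)$ implements $y\mapsto e^{-2\pi t}y$. Both preserve $\mathcal M(W)$, so both commute with $\Theta$. By Section 4.1,
$$X_i(t)T_i(a)X_i(-t)=T_i(e^{-2\pi t}a),\qquad X_i(t)C_i(a)X_i(-t)=C_i(e^{2\pi t}a). \tag{4.2.1}$$

**Lemma 4.2.1.** *Each of $T_1,X_1,C_1$ commutes with each of $T_2,X_2,C_2$.*

*Proof.* All pairs other than $C_1,C_2$ are covered by the relations already obtained. For $b>0$ and any interval $I$, the unitary $C_2(b)$ carries $\mathcal M(I\times(0,1))$ onto $\mathcal M(I\times(0,(1+b)^{-1}))$. By Lemma 4.1.1, it therefore commutes with every $c_t(u)$. By (4.1.4), it commutes with $C_1$. ∎

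The remaining group relation comes from computing one modular group in two ways.

**Lemma 4.2.2.** *Let $ab>-1$ and $e^{-2\pi s}=(1+ab)^2$. Then, for $i=1,2$,*
$$T_i(a)C_i(b)=C_i\Big(\frac b{1+ab}\Big)\,X_i(s)\,T_i\Big(\frac a{1+ab}\Big). \tag{4.2.2}$$

*Proof.* By symmetry we may take $i=1$. By (4.1.1) and (4.1.2),
$$\mathcal M((0,1)\times\mathbb R_+)=\operatorname{Ad}C_1(1)\,\mathcal M(V)=\operatorname{Ad}\big(T_1(1)C_1(-1)\big)\,\mathcal M(-W).$$
We have $\Delta_V^{it}=X_1(t)X_2(t)$ and $\Delta_{-W}^{it}=X_1(-t)X_2(t)$. Equating the two resulting expressions for the modular group and cancelling $X_2(t)$ gives
$$C_1(1)X_1(t)C_1(-1)=T_1(1)C_1(-1)X_1(-t)C_1(1)T_1(-1).$$
With $q=e^{2\pi t}$, the relations (4.2.1) turn this into
$$T_1(1)C_1(q^{-1}-1)=C_1(1-q)X_1(2t)T_1(q).$$
This is (4.2.2) for $a=1$ and $b=q^{-1}-1$. Conjugation by $X_1$ gives all $a>0$, and conjugation by $\Theta$ gives all $a<0$. The case $a=0$ is trivial. ∎

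Let $G$ be the universal covering group of $PSL(2,\mathbb R)$. Denote by $\tau(a)$, $\delta(t)$ and $\chi(b)$ its one-parameter subgroups lifting
$$x\mapsto x+a,\qquad x\mapsto e^{-2\pi t}x,\qquad x\mapsto\frac{x}{1+bx}.$$
Let $\theta$ be the reflection $(x,y)\mapsto(-x,-y)$. It acts on $G\times G$ by conjugation.

**Proposition 4.2.3.** *There is a continuous unitary representation $U$ of $G\times G$ which sends the subgroups $\tau,\delta,\chi$ of the $i$-th factor to $T_i,X_i,C_i$. It fixes $\Omega$ and satisfies $\Theta U(g)\Theta=U(\theta g\theta)$.*

*Proof.* The products $\chi(b)\delta(t)\tau(a)$ provide coordinates near the identity of $G$. Assign to them the unitaries $C_i(b)X_i(t)T_i(a)$. The relations (4.2.1) and (4.2.2) hold for $\tau,\delta,\chi$, as one checks by composing the fractional linear maps. They suffice to bring the product of two elements near the identity back to this normal form.

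The assignment is therefore a continuous local homomorphism. Since $G$ is simply connected, it extends to a representation. The representations for $i=1,2$ commute by Lemma 4.2.1. The last two assertions hold on the generating subgroups. ∎

### 4.3. Covariance of the Net and the Modular Conjugations

We recall the conformal completion of the plane (cf. [3][16]). The substitution $x=\tan(\varphi/2)$, $y=\tan(\psi/2)$ identifies Minkowski space with the square $(-\pi,\pi)^2$. The group $G\times G$ acts on the whole $(\varphi,\psi)$-plane. The *Einstein cylinder* is the quotient of that plane by the translation $(-2\pi,2\pi)$, and the *conformal group* $\mathcal C$ is the quotient of $G\times G$ by the corresponding central subgroup.

The double cones of the cylinder are the images of $W$ under $\mathcal C$. They include all rectangles. For an interval $I=g\mathbb R_+$, $g\in G$, put $\delta_I(t)=g\delta(t)g^{-1}$.

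**Theorem 4.3.1.** *Under the Standing Assumptions, the following are equivalent.*

(a) *The Modular Markov Condition holds.*

(b) *The dual net extends to an isotonous net on the double cones of the Einstein cylinder, with $\mathcal M(O)'=\mathcal M(O')$. The extension is covariant under a continuous unitary representation $U$ of $\mathcal C$ which fixes $\Omega$, extends the given translations, and satisfies, for every rectangle,*
$$\Delta_{I\times K}^{it}=U(\delta_I(t),\delta_K(t)). \tag{4.3.1}$$

*In that case $J_{gW}$ implements the reflection $g\theta g^{-1}$ on the net. The even products of the modular conjugations form the group $U(\mathcal C)$.*

*Proof.* If (b) holds, both sides of (3.1) equal $U(\delta_{(0,u)}(t)\delta_{(0,u')}(-t),1)$.

Assume (a), and let $U$ be as in Proposition 4.2.3. The stabilizer of $W$ in $G\times G$, acting on the $(\varphi,\psi)$-plane, consists of the elements $(\delta(s),\delta(t))$. These preserve $\mathcal M(W)$. Hence
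$$\widehat{\mathcal M}(gW)=\operatorname{Ad}U(g)\,\mathcal M(W)$$
is well defined and covariant.

Every rectangle can be reached from $W$ by translations, the transformations (4.1.1) and (4.1.2), their counterparts in $y$, and their inverses. Each of these acts on $\mathcal M$ as it does on $\widehat{\mathcal M}$. So the two agree on rectangles, and we drop the hat. Formula (4.3.1) holds for $W$, since $\Delta_W^{it}=X_1(t)X_2(-t)$. By covariance it holds for all rectangles.

Let $z\in G\times G$ be the translation of $(\varphi,\psi)$ by $(-\pi,\pi)$. It maps $W$ onto $-W$, so $U(z)$ carries $\mathcal M(W)$ onto its commutant. An algebra and its commutant have the same modular conjugation, and thus $U(z)$ commutes with $\Theta$. On the other hand,
$$\Theta U(z)\Theta=U(\theta z\theta)=U(z)^{-1}.$$
Therefore $U(z^2)=1$. The representation descends to $\mathcal C$, and the net descends to the cylinder.

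The causal complement of $gW$ in the cylinder is $g(-W)$, so duality follows from wedge duality. To check isotony, move the larger double cone to $W$. The smaller one then becomes a rectangle contained in $W$, where the inclusion is known. This proves (b).

Finally, $\Theta$ implements $\theta$ on the extended net, by (2.2) and Proposition 4.2.3. Hence $J_{gW}=U(g)\Theta U(g)^*$ implements $g\theta g^{-1}$. The even products of these conjugations form a normal subgroup of $U(\mathcal C)$. It contains all translations, since
$$J_{W+(a,b)}J_W=T_1(2a)T_2(2b).$$
The conjugates of the translations generate $G\times G$, so this subgroup is all of $U(\mathcal C)$. ∎

Combining Theorems 3.2.1 and 4.3.1, we arrive at the main result.

**Theorem 4.3.2.** *Let $\mathcal A$ be a split net on two-dimensional Minkowski space which satisfies the Standing Assumptions and is invariant under one nontrivial dilation. Suppose that*
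$$\liminf_{r\to\infty}\ \mathcal I(r)/(\log r)^2=0 .$$
*Then its dual net is conformally covariant and has all the properties listed in Theorem 4.3.1. In particular, its modular conjugations permute the double cone algebras of the Einstein cylinder. If $\mathcal A$ satisfies Haag duality, these conclusions hold for $\mathcal A$ itself.*

## V. Summary and Further Remarks

The argument has two independent parts. In the first, scale invariance and a bound on entanglement force equality in strong subadditivity, in the form of the operator identity (3.1). Only entropies of matrix algebras occur, so no divergent quantity has to be renormalized. In the second, (3.1) transports the modular inclusions known for wedges to the other rectangles, and the resulting unitaries obey the relations of the conformal group.

Only one dilation was assumed, while the conclusion provides all of them. A dual net in our class therefore cannot return to itself after a finite rescaling without being invariant under every rescaling. In this sense limit cycles of the renormalization group are excluded. As in [5], the representation is determined by the algebras and the vacuum, through (4.3.1). The given boosts and the given dilation $D$ may differ from those in $U$ by internal symmetries of the dual net.

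We note the limits of the result. It concerns the finite-dimensional conformal group, and we have not constructed Virasoro generators. Without Haag duality, we do not claim that the conformal transformations preserve the subnet $\mathcal A$ of $\mathcal M$. The Entanglement Condition replaces the hypotheses of [21], and we have not derived it from them. Nor do we know whether its exponent $2$ is optimal. The proof is specific to two dimensions, where the causal complement of a double cone consists of two wedges which can be rescaled separately.

## Appendix. Modular Nuclearity and Mutual Information

The Entanglement Condition follows from a bound on the maps introduced by Buchholz, D'Antoni and Longo [4]. Finiteness of the mutual information under modular $p$-nuclearity was shown in [19], building on [13]. We need a logarithmic dependence on the nuclearity index, so we include a proof.

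We use Frenkel's formula [10], in the form given in [12]. It expresses the relative entropy of two density matrices as
$$S(\rho\|\sigma)=\int_1^\infty\Big(\frac1s\operatorname{Tr}(\rho-s\sigma)_++\frac1{s^2}\operatorname{Tr}(\sigma-s\rho)_+\Big)\,ds. \tag{A.1}$$

**Proposition A.1.** *Fix $0<p<1$. Suppose there are bounded functionals $\phi_i$ on $\mathcal A(O_r)$ and vectors $\xi_i$ such that*
$$\Delta_W^{1/4}A\Omega=\sum_i\phi_i(A)\xi_i\quad\text{for }A\in\mathcal A(O_r),\qquad \sum_i(\|\phi_i\|\,\|\xi_i\|)^p\le\nu(r).$$
*Then $\mathcal I(r)\le c_p(1+\log\nu(r))$, where $c_p$ depends only on $p$.*

*Proof.* Taking $A=1$ shows $\nu\ge1$. Increasing $p$ replaces $\nu$ by a fixed power of itself, so we may assume $p>1/2$. For $B\in\mathcal A(-O_r)$ one has
$$\langle\Omega,AB\Omega\rangle=\langle\Delta_W^{-1/4}B^*\Omega,\Delta_W^{1/4}A\Omega\rangle,\qquad \|\Delta_W^{-1/4}B^*\Omega\|\le\|B\|.$$
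Let $F\subset\mathcal A(O_r)$ and $G\subset\mathcal A(-O_r)$ be matrix factors. The density matrix of $F\vee G$ then has the form
$$\rho=\sum_ia_i\otimes b_i,\qquad \sum_i(\|a_i\|_1\|b_i\|_1)^p\le\nu .$$
Taking hermitian parts, we may assume that $a_i,b_i$ are hermitian, at the cost of doubling $\nu$. Since $a_i\otimes b_i\le|a_i|\otimes|b_i|$, there are density matrices $\alpha_i,\beta_i$ and positive numbers $t_i$ with
$$\rho\le\sum_it_i\,\alpha_i\otimes\beta_i,\qquad 1\le N:=\sum_it_i^p\le2\nu .$$
Put $q_i=t_i^p/N$ and $\sigma=(\sum q_i\alpha_i)\otimes(\sum q_i\beta_i)$. Then $\sigma\ge\sum q_i^2\,\alpha_i\otimes\beta_i$. With $\epsilon=(1-p)/(2p-1)$, it follows that
$$\operatorname{Tr}(\rho-s\sigma)_+\le\sum_{t_i>sq_i^2}t_i\le N\,(N^2/s)^\epsilon .$$
Both traces in (A.1) are also at most $1$. As $\sigma$ is a product state,
$$\mathcal I(F:G)\le S(\rho\|\sigma)\le(2+\epsilon^{-1})\log N+\epsilon^{-1}+1 .$$
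Taking the supremum over $F$ and $G$ completes the proof. ∎

In particular, the Entanglement Condition in Theorem 4.3.2 holds whenever these maps are $p$-nuclear for some $p<1$, with an index growing at most polynomially in $r$.
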